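\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

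\begin{document}

\title{Hyperpolar actions without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kollross's theorem that indecomposable hyperpolar actions of cohomogeneity at least two on symmetric spaces of compact type are orbit equivalent to Hermann actions. The involution is constructed directly from the action. No classification is used, not even for irreducible spaces.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:Intro}

Let a compact Lie group act isometrically on a Riemannian manifold. A \emph{section} is a connected immersed submanifold that intersects all orbits, always at right angles, and the action is \emph{hyperpolar} if it has a flat section. On a symmetric space of compact type, the basic examples are due to Hermann~\cite{hermann}: one takes a group of isometries whose Lie algebra is the fixed point set of an involution of the Lie algebra of the isometry group. These are the \emph{Hermann actions}.

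Heintze, Palais, Terng and Thorbergsson~\cite{hptt} asked for a description of all hyperpolar actions on compact symmetric spaces. Kollross gave one for irreducible spaces in~\cite{hyperpolar}, and proved the following general result in~\cite{reducible}. The terminology is recalled in Section~\ref{sec:Prelim}.

\begin{maintheorem}[Kollross]\label{main:Hermann}
Let a compact Lie group act hyperpolarly on a Riemannian symmetric space of compact type. If the action is indecomposable and its cohomogeneity is at least two, then it is orbit equivalent to a Hermann action.
\end{maintheorem}

The proof in~\cite{reducible} rests on the case-by-case classification of~\cite{hyperpolar}, on Oni\v{s}\v{c}ik's list of factorizations of simple compact groups~\cite{oniscik}, and on the splitting theorem of Heintze and Liu~\cite{hl} for isoparametric submanifolds of Hilbert space. It also requires a further case analysis for products of two irreducible spaces. The last section of~\cite{reducible} asks whether there is a proof free of classification.

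We give such a proof. It uses none of the results just listed and treats irreducible and reducible spaces alike. Apart from basic facts on compact group actions and symmetric spaces, it consists of linear algebra in the Lie algebra of the isometry group. As in~\cite{reducible}, a splitting theorem follows.

\begin{maintheorem}[Kollross]\label{main:Splitting}
A hyperpolar action of a compact connected Lie group on a simply connected symmetric space of compact type has the same orbits as a product of indecomposable actions, each of which is a transitive action on an irreducible space, an action of cohomogeneity one, or a Hermann action.
\end{maintheorem}

The idea is as follows. Let $\fh\subseteq\fg$ be the Lie algebras of the acting group and of the isometry group, and let $\fa$ be the abelian normal space of a regular orbit. A generic element of $\fa$ acts on $V=[\fa,\fg]$ by an invertible skew map $D$, and $\fh$ projects onto a subspace $L\subseteq V$ which is Lagrangian for $\ip{D\,\cdot}{\cdot}$. Brackets between root spaces of non-proportional roots take $D^jL\times D^kL$ into $D^{j+k}L$. For an indecomposable action of cohomogeneity at least two, these brackets control all the others. One obtains subspaces $\fq^k\subseteq\fg$, $k\in\Z$, with $[\fq^j,\fq^k]\subseteq\fq^{j+k}$ and $\fh\subseteq\fq^0$. A trace computation gives $\fq^{-1}=\fq^1$, and $\fg=\fq^0\oplus\fq^1$ is the eigenspace decomposition of the desired involution.

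Several ingredients have predecessors. For polar representations of cohomogeneity at least three, Eschenburg and Heintze~\cite{eh} replaced Dadok's classification~\cite{dadok} by a direct construction of the symmetric pair. The Lagrangian property of $L$ is an algebraic form of the classical fact that an isometric action induces a self-adjoint family of Jacobi fields along a normal geodesic, as used for instance in~\cite{wilking}. That one root direction is controlled by the others in higher rank is a theme of the work of Heintze and Liu~\cite{hl2} and of Gorodski and Heintze~\cite{gh} on isoparametric submanifolds. Our Proposition~\ref{prop:Faithful} takes over the role that~\cite{hl} plays in~\cite{reducible}. We know of no earlier proof of Theorem~\ref{main:Hermann} that avoids classification, even in the irreducible case.

Section~\ref{sec:Prelim} translates the problem to the Lie algebra, and Section~\ref{sec:Lagr} introduces $L$. Indecomposability is used in Section~\ref{sec:Indec}. In Section~\ref{sec:Inv} we construct the involution and prove both theorems. The two final sections contain examples illustrating the hypotheses and a question.

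\section{Preliminaries}\label{sec:Prelim}

Two isometric actions are \emph{orbit equivalent} if some isometry carries the connected components of the orbits of one onto those of the other. An action on a simply connected symmetric space $M$ is \emph{decomposable} if $M$ is a Riemannian product $M'\times M''$ of spaces of positive dimension and the action is orbit equivalent to the product of an action on $M'$ and an action on $M''$. Otherwise it is \emph{indecomposable}. If $M$ is not simply connected, these two terms refer to the lifted action on the universal cover~$\tilde M$. This convention is implicit in~\cite{reducible}, where spaces are considered up to local isometry, and it is necessary, see Example~\ref{eg:Cover}.

Let $M$ be a symmetric space of compact type, let $\fg$ be the Lie algebra of its isometry group, and let $G$ be the simply connected Lie group with Lie algebra $\fg$. Then $G$ is compact and semisimple, and it acts on $M$ and on $\tilde M$. As only the connected components of orbits matter, it suffices to consider actions of closed connected subgroups $H\subseteq G$. We fix such a group acting hyperpolarly, and a regular point $o\in M$, that is, a point whose orbit has maximal dimension. Let $\sigma$ be the involution of $\fg$ given by the geodesic symmetry at $o$, with eigenspace decomposition $\fg=\fk\oplus\fp$. Identify $\fp$ with $T_oM$.

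We denote by $\ip{\cdot}{\cdot}$ the negative of the Killing form. \emph{Orthogonality in $\fg$ always refers to this inner product}, whatever the metric of $M$. Put
\begin{equation}\label{eq:a}
\fa:=(\fh+\fk)^\perp=\fp\cap\fh^\perp .
\end{equation}
The dimension of $\fa$ is the cohomogeneity of the action. Hyperpolarity enters only through the following well-known fact, cf.~\cite{hptt}.

\begin{lemma}\label{lm:Abelian}
The subspace $\fa$ is abelian.
\end{lemma}

\begin{proof}
The de Rham decomposition of $\tilde M$ corresponds to a decomposition $\fg=\fg_1\oplus\dots\oplus\fg_n$ into $\sigma$-invariant ideals, and the metric on $\fp$ is $\sum c_i\ip{x_i}{y_i}$ with constants $c_i>0$, where $x_i,y_i$ are the components of $x,y$ in $\fg_i$, see~\cite{helgason}. The normal space $\nu\subseteq\fp$ of $H\cdot o$ is the tangent space of a flat section, and sections are totally geodesic, see~\cite{pt} and \cite[Section~2]{polar}. The curvature formula for symmetric spaces therefore gives $\sum c_i\|[x_i,y_i]\|^2=0$ for $x,y\in\nu$. Hence $\fa=\{\sum c_ix_i\mid x\in\nu\}$ is abelian.
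\end{proof}

\begin{lemma}\label{lm:Orbits}
Let $\hat H\subseteq G$ be a closed connected subgroup which contains $H$ and whose Lie algebra $\hat\fh$ is orthogonal to $\fa$. Then $H$ and $\hat H$ have the same orbits, both on $M$ and on $\tilde M$.
\end{lemma}

\begin{proof}
The argument is the same for both spaces. Use the invariant metric defined by $\ip{\cdot}{\cdot}$, for which $\fa$ is the normal space of $H\cdot o$. A shortest geodesic from $H\cdot o$ to a given point $p$ starts perpendicularly, so $p=g\cdot o$ with $g=h\exp(b)$, $h\in H$, $b\in\fa$. The space $\Ad(g)\fa=\Ad(h)\fa$ is orthogonal to $\hat\fh$ and to the isotropy algebra $\Ad(g)\fk$ of $p$. Thus every $\hat H$-orbit has codimension at least $\dim\fa$, and it follows that $\hat H\cdot p=H\cdot p$ if $p$ is regular for $H$. An arbitrary point $p$ is a limit of regular points $p_m$. Given $\hat h\in\hat H$, write $\hat h\cdot p_m=h_m\cdot p_m$ with $h_m\in H$. Since $H$ is compact, $\hat h\cdot p\in H\cdot p$.
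\end{proof}

\section{A Lagrangian Subspace}\label{sec:Lagr}

Assume $\fa\neq0$. Let $\fz$ be the centralizer of $\fa$ in $\fg$, and choose $a\in\fa$ generic, so that its centralizer is also $\fz$. Set
\[
V:=\fz^\perp=[a,\fg],\qquad D:=\ad a|_V .
\]
The map $D$ is skew and invertible. The maps $D^{-1}\ad b|_V$, $b\in\fa$, are symmetric and commute with each other. So there are a finite nonempty set $\Lambda\subset\fa^*$ and an orthogonal decomposition into nonzero subspaces
\[
V=\bigoplus_{\alpha\in\Lambda}V_\alpha,\qquad
V_\alpha=\{X\in V\mid [b,X]=\alpha(b)DX\text{ for all }b\in\fa\}.
\]
(Each $V_\alpha$ collects the root spaces of $\fa$ whose roots lie on one line.) The maps $\ad Z$, $Z\in\fz$, preserve each $V_\alpha$ and commute with $D$. Since $\alpha(a)=1$ for all $\alpha\in\Lambda$, distinct elements of $\Lambda$ have distinct kernels. Hence
\[
\fz_\alpha:=\fz\oplus V_\alpha
\]
is the centralizer of $\ker\alpha$. In particular it is a subalgebra, and it normalizes its orthogonal complement
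\[
W_\alpha:=\fz_\alpha^\perp=\bigoplus_{\beta\neq\alpha}V_\beta .
\]
It follows that
\begin{equation}\label{eq:Brackets}
[V_\alpha,V_\alpha]\subseteq\fz_\alpha,\qquad
[V_\alpha,V_\beta]\subseteq W_\alpha\cap W_\beta\quad\text{for }\alpha\neq\beta .
\end{equation}
Since $\sigma=-1$ on $\fa$, the spaces $\fz$, $V$, $\fz_\alpha$ and $W_\alpha$ are $\sigma$-invariant.

Let $L$ be the image of $\fh$ under the orthogonal projection $X\mapsto X_V$ of $\fg$ onto $V$. For $k\in\Z$ and $\alpha\in\Lambda$ put
\[
L^k:=D^kL,\qquad L^k_\alpha:=L^k\cap V_\alpha,\qquad L_\alpha:=L^0_\alpha .
\]

\begin{lemma}\label{lm:Lagr}
We have $V=L\oplus(\fk\cap V)$. The orthogonal complement of $L$ in $V$ is $L^1$, and it contains $[\fa,L]$. Moreover, for all $k\in\Z$,
\begin{equation}\label{eq:Graded}
L^k=\bigoplus_{\alpha\in\Lambda}L^k_\alpha,\qquad V=L^k\oplus L^{k+1},\qquad V_\alpha=L^k_\alpha\oplus L^{k+1}_\alpha .
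\end{equation}
\end{lemma}

\begin{proof}
For $b\in\fa$ and $X,Y\in\fh$ we have
\[
\ip{[b,X_V]}{Y_V}=\ip{[b,X]}{Y}=\ip{b}{[X,Y]}=0 .
\]
Thus $[\fa,L]\perp L$. In particular $DL\perp L$, so $\dim L\le\frac12\dim V$. Likewise $\dim(\fk\cap V)\le\frac12\dim V$, because $D(\fk\cap V)\subseteq\fp$. On the other hand, projecting the inclusion $V\subseteq\fa^\perp=\fh+\fk$ to $V$ gives $V=L+(\fk\cap V)$. So this sum is direct, $\dim L=\frac12\dim V$, and $DL$ is the full orthogonal complement of $L$ in $V$. Now $[\fa,L]\subseteq DL$ says that $L$ is invariant under all $D^{-1}\ad b$, whence $L=\bigoplus L_\alpha$. Applying $D^k$ gives~\eqref{eq:Graded}.
\end{proof}

\begin{lemma}\label{lm:Shift}
Let $\alpha,\beta\in\Lambda$ be distinct.
\begin{enumerate}
\item[(i)] $[\fh\cap\fz_\alpha,L_\beta]\subseteq L$.
\item[(ii)] $[L^j_\alpha,L^k_\beta]\subseteq L^{j+k}$ for all $j,k\in\Z$.
\item[(iii)] An element of $V_\alpha$ that commutes with $L_\beta$ commutes with $V_\beta$.
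\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in L_\alpha$ and $Y\in L_\beta$, and let $X_0,Y_0\in\fz$ be any elements such that $X_0+X$ and $Y_0+Y$ lie in $\fh$. Then
\[
[X_0+X,Y_0+Y]_V=[X,Y]+[X,Y_0]+[X_0,Y]\in L .
\]
The three summands lie in $W_\alpha\cap W_\beta$, in $V_\alpha$ and in $V_\beta$, respectively. By~\eqref{eq:Graded} each of them lies in $L$. This proves (i), and (ii) for $j=k=0$.

Choose $b\in\ker\beta$ with $\alpha(b)=1$ and $\gamma(b)\neq0$ for all $\gamma\in\Lambda\setminus\{\beta\}$. The map $E:=\ad b|_{W_\beta}$ is a nonzero multiple of $D$ on each $V_\gamma\subseteq W_\beta$, and it equals $D$ on $V_\alpha$. It commutes with $\ad Y|_{W_\beta}$ for $Y\in V_\beta$, because $[b,Y]=0$. Therefore
\[
[D^jX,Y]=E^j[X,Y]\qquad\text{for }X\in V_\alpha,\ Y\in V_\beta,\ j\in\Z .
\]
So if $[X,Y]$ lies in $L^m$, then $[D^jX,Y]$ lies in $L^{m+j}$, and if $[X,Y]$ vanishes, so does $[D^jX,Y]$. By symmetry, the same holds for $[X,D^jY]$. This proves (ii), and also (iii), since $V_\beta=L_\beta\oplus DL_\beta$.
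\end{proof}

Let $\fc_\alpha$ denote the centralizer of $W_\alpha$ in $\fg$.

\begin{lemma}\label{lm:Component}
Suppose that $Y\in V_\alpha$ satisfies $[Y,L_\beta]\subseteq L^k$ for all $\beta\neq\alpha$. Write $Y=Y_1+Y_2$ with $Y_1\in L^k_\alpha$ and $Y_2\in L^{k+1}_\alpha$. Then $Y_2\in\fc_\alpha$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:Shift}(ii) to $Y_1$ and to $Y_2$. For $\beta\neq\alpha$ it gives $[Y_2,L_\beta]\subseteq L^k\cap L^{k+1}=0$. Now use Lemma~\ref{lm:Shift}(iii).
\end{proof}

\section{Indecomposable Actions}\label{sec:Indec}

We show that a nonzero $\fc_\alpha$ splits the action when $\dim\fa\ge2$. The following lemma will be used to split $\fa$. Its proof is an algebraic version of taking the trace in the Riccati equation.

\begin{lemma}\label{lm:Riccati}
Let $c\in\fp$ be an element of the center of $\fz$ such that $[c,L]\perp L$. Then $c\in\fa$.
\end{lemma}

\begin{proof}
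The elements of $\fa$ satisfy the same hypotheses, so we may assume $c\perp\fa$ and have to show $c=0$. By~\eqref{eq:a} we can write $c=Z+Y$ with $Z\in\fh$ and $Y\in\fk$. Then $Z_V=-Y_V\in L\cap\fk=0$, so $Z,Y\in\fz$. Put $C=\ad c|_V$ and $A=\ad Z|_V$. These maps commute, $A$ preserves $L$, and $C-A$ preserves $\fk\cap V$.

Let $T$ and $S$ be the projections onto the first and second summand of $V=L\oplus(\fk\cap V)$. Then $SAT=0$ and $T(C-A)S=0$, so
\[
TA-AT=TAS-SAT=TCS .
\]
The skew form $\ip{C\,\cdot}{\cdot}$ vanishes on $L$ by hypothesis, and on $\fk\cap V$ since $c\in\fp$. Hence
\[
\ip{CTu}{v}=\ip{CTu}{Sv}=\ip{Cu}{Sv}=-\ip{u}{CSv}\qquad\text{for }u,v\in V,
\]
that is, $(CT)^*=-CS$. As $A$ commutes with $C$, we obtain
\[
0=\tr\bigl(C(TA-AT)\bigr)=\tr(CT\,CS)=-\tr\bigl(CT\,(CT)^*\bigr).
\]
Thus $CT=0$ and $CS=0$. So $c$ commutes with $V$ as well as with $\fz$, and $c=0$ because $\fg$ is semisimple.
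\end{proof}

\begin{proposition}\label{prop:Faithful}
If the action is indecomposable and $\dim\fa\ge2$, then $\fc_\alpha=0$ for all $\alpha\in\Lambda$.
\end{proposition}

\begin{proof}
Since $\fg=\fz_\alpha\oplus W_\alpha$ and $[\fz_\alpha,W_\alpha]\subseteq W_\alpha$, the subspace $\fg'':=W_\alpha+[W_\alpha,W_\alpha]$ is an ideal. It is nonzero, for otherwise $\ker\alpha\neq0$ would be central in $\fg$. Its centralizer is $\fg':=\fc_\alpha$, which is therefore the complementary ideal and is contained in $W_\alpha^\perp=\fz_\alpha$. Both ideals are $\sigma$-invariant. We write $X=X'+X''$ according to $\fg=\fg'\oplus\fg''$.

From $V=[a,\fg]$ we get an orthogonal decomposition $V=V'\oplus V''$, where $V'=V\cap\fg'\subseteq V_\alpha$ and $V''=V\cap\fg''$. Lemma~\ref{lm:Component} with $k=0$ applies to every $Y\in V'$. It shows that the orthogonal projection of $V$ onto $L$ preserves $V'$. Being symmetric, this projection also preserves $V''$. Hence $X'\in L$ for all $X\in L$.

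Let $b\in\fa$. Then $b'\in\fp$, and $[b',Z]=[b,Z]'=0$ for $Z\in\fz$. In particular $b'$ commutes with $\fa$, so it lies in the center of $\fz$. For $X\in L$, the vector $[b',X]=[b,X']\in[\fa,L]$ is orthogonal to $L$. By Lemma~\ref{lm:Riccati} we have $b'\in\fa$, and then also $b''\in\fa$. Consequently the projections $\fh'$ and $\fh''$ of $\fh$ to the two ideals are orthogonal to $\fa$.

Suppose $\fg'\neq0$. The two ideals give splittings $G=G'\times G''$ and $\tilde M=M'\times M''$ with factors of positive dimension. Let $H'$ and $H''$ be the projections of $H$ to $G'$ and $G''$. By Lemma~\ref{lm:Orbits}, the orbits of $H$ on $\tilde M$ are those of the product action of $H'\times H''$. This contradicts indecomposability.
\end{proof}

\section{The Involution}\label{sec:Inv}

Until the end of the proof of Theorem~\ref{main:Hermann}, the action is indecomposable and $\dim\fa\ge2$, so that all $\fc_\alpha$ vanish. For $k\in\Z$ define
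\[
\fn^k:=\{Z\in\fz\mid[Z,L]\subseteq L^k\},\qquad \fq^k:=\fn^k\oplus L^k .
\]
Membership in $\fq^k$ can be tested on brackets between different root directions.

\begin{lemma}\label{lm:Test}
If $Z\in\fz_\alpha$ satisfies $[Z,L_\beta]\subseteq L^k$ for all $\beta\neq\alpha$, then $Z\in\fq^k$.
\end{lemma}

\begin{proof}
For $Z\in V_\alpha$, Lemma~\ref{lm:Component} and $\fc_\alpha=0$ give $Z\in L^k$. In general, write $Z=Z_0+Y$ with $Z_0\in\fz$ and $Y\in V_\alpha$. Since $[Z_0,L_\beta]\subseteq V_\beta$ and $[Y,L_\beta]\subseteq W_\beta$, it follows from~\eqref{eq:Graded} that $Z_0$ and $Y$ satisfy the hypothesis separately. Thus $Y\in L^k$, and it remains to show $[Z_0,X]\in L^k$ for $X\in L_\alpha$. For $U\in L_\beta$, $\beta\neq\alpha$, we have
\[
[[Z_0,X],U]=[Z_0,[X,U]]-[X,[Z_0,U]] .
\]
Here $[X,U]\in\bigoplus_{\gamma\neq\alpha}L_\gamma$ by~\eqref{eq:Brackets} and Lemma~\ref{lm:Shift}(ii), so the first term lies in $L^k$. So does the second, by Lemma~\ref{lm:Shift}(ii) and $[Z_0,U]\in L^k_\beta$. Hence the case treated first applies to $[Z_0,X]\in V_\alpha$.
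\end{proof}

\begin{proposition}\label{prop:Grading}
The subspaces $\fq^k$ have the following properties.
\begin{enumerate}
\item[(i)] $\fh\subseteq\fq^0$ and $\fa\subseteq\fq^1$.
\item[(ii)] $[\fq^j,\fq^k]\subseteq\fq^{j+k}$ for all $j,k\in\Z$.
\item[(iii)] $\fq^1$ is the orthogonal complement of $\fq^0$ in $\fg$.
\item[(iv)] $\fq^{-1}=\fq^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $L=\bigoplus L_\alpha$, the algebra $\fh$ is spanned by the subspaces $\fh\cap\fz_\alpha$. These lie in $\fq^0$ by Lemmas~\ref{lm:Shift}(i) and~\ref{lm:Test}. The inclusion $\fa\subseteq\fn^1$ is part of Lemma~\ref{lm:Lagr}.

(ii) As $\ad\fz$ commutes with $D$, we have $[\fn^j,L^k]\subseteq L^{j+k}$, and hence also $[\fn^j,\fn^k]\subseteq\fn^{j+k}$. In view of Lemma~\ref{lm:Shift}(ii), it remains to consider $[X,Y]$ for $X\in L^j_\alpha$ and $Y\in L^k_\alpha$ with the same $\alpha$. By that lemma, $\ad X$ maps $L^m\cap W_\alpha$ into $L^{m+j}\cap W_\alpha$ for every $m$, and $\ad Y$ maps it into $L^{m+k}\cap W_\alpha$. So $\ad[X,Y]$ maps $L\cap W_\alpha$ into $L^{j+k}$. Since $[X,Y]\in\fz_\alpha$, Lemma~\ref{lm:Test} gives $[X,Y]\in\fq^{j+k}$.

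(iii) By Lemma~\ref{lm:Lagr} it suffices to show that $\fn^1$ is the orthogonal complement of $\fn^0$ in $\fz$. If $Z\in\fz$ is orthogonal to $\fn^0$, then it is orthogonal to $\fq^0\supseteq[L,L]$. This means $[Z,L]\perp L$, that is, $Z\in\fn^1$. Thus $\fn^1$ contains the complement. On the other hand, an element of $\fn^0\cap\fn^1$ commutes with $L$, hence with $V=L\oplus DL$, so it lies in $\fc_\alpha=0$. Equality follows.

(iv) Let $Y\in L^{-1}$, and write $Y=Y_0+Y_1$ with $Y_0\in L$ and $Y_1\in L^1$. Consider block matrices with respect to $\fg=\fq^0\oplus\fq^1$. By (ii), $\ad Y_0$ is block diagonal. Let $R$ be its block on $\fq^1$, which is skew. Also by (ii), we have $[Y_1,\fq^0]\subseteq\fq^1$ and $[Y,\fq^1]\subseteq\fq^0$. So the diagonal blocks of $\ad Y_1=\ad Y-\ad Y_0$ are $0$ and $-R$. Since $Y_0$ and $Y_1$ are orthogonal for the Killing form,
\[
0=\tr(\ad Y_0\ad Y_1)=-\tr R^2=\tr(RR^*) .
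\]
Hence $R=0$. As $a\in\fq^1$, this gives $DY_0=0$, so $Y_0=0$. We have shown $L^{-1}\subseteq L^1$. The dimensions agree, so $L^{-1}=L^1$, and then $\fn^{-1}=\fn^1$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Hermann}]
By Proposition~\ref{prop:Grading} we have $\fg=\fq^0\oplus\fq^1$ and
\[
[\fq^0,\fq^0]\subseteq\fq^0,\qquad[\fq^0,\fq^1]\subseteq\fq^1,\qquad[\fq^1,\fq^1]=[\fq^{-1},\fq^1]\subseteq\fq^0 .
\]
So the linear map $\tau$ which equals $1$ on $\fq^0$ and $-1$ on $\fq^1$ is an involutive automorphism of $\fg$. It integrates to $G$. Let $\hat H$ be the identity component of its fixed point group. Then $\hat H$ acts by a Hermann action, it contains $H$, and its Lie algebra $\fq^0$ is orthogonal to $\fa\subseteq\fq^1$. By Lemma~\ref{lm:Orbits}, $H$ and $\hat H$ have the same orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Splitting}]
If the action is decomposable, there is a splitting $M=M'\times M''$ for which every orbit is a product. The orbits are then those of $H'\times H''$, where $H'$ and $H''$ are the projections of $H$ to the isometry groups of the factors. The spaces~\eqref{eq:a} of these two actions are subspaces of $\fa$, hence abelian. Repeating this step, we arrive at a product of indecomposable actions for which the spaces~\eqref{eq:a} are abelian. This property is all that the proof of Theorem~\ref{main:Hermann} requires of hyperpolarity. So the factors of cohomogeneity at least two can be replaced by Hermann actions with the same orbits. Finally, a transitive action is indecomposable only if the space is irreducible.
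\end{proof}

\section{Examples}\label{sec:Examples}

The first example explains why the Killing form is used in place of the given metric.

\begin{example}
Let $\fh$ be the diagonal in $\fg=\fl\oplus\fl$, with $\fl$ compact and simple. Multiply the inner product by $s>0$ on the first summand and by $t>0$ on the second. The orthogonal complement of $\fh$ becomes $\{(tx,-sx)\mid x\in\fl\}$, and its brackets lie in $\fh$ only if $s=t$. Thus the $(-1)$-eigenspace of the involution cannot be found as an orthogonal complement for an arbitrary invariant inner product.
\end{example}

The second concerns the hypothesis on the cohomogeneity and the convention on coverings.

\begin{example}\label{eg:Cover}
The irreducible five-dimensional representation of $\SO(3)$ gives an action of cohomogeneity one on $\mathrm S^4$. It has no totally geodesic orbit, so it is not orbit equivalent to a Hermann action. Here $\Lambda$ has a single element $\alpha$, so that $W_\alpha=0$ and $\fc_\alpha=\fg$.

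The product of two copies of this action descends to a hyperpolar action of cohomogeneity two on $(\mathrm S^4\times\mathrm S^4)/\{\pm1\}$, a space which is not a Riemannian product. This action has no totally geodesic orbit either. A Hermann action of cohomogeneity two on this space lifts to a product of two Hermann actions on $\mathrm S^4$ and does have such an orbit. So in Theorem~\ref{main:Hermann}, indecomposability has to be understood on the universal cover.
\end{example}

\section{Open Questions}\label{sec:OpenQ}

Lemmas~\ref{lm:Lagr} and~\ref{lm:Riccati} also hold in cohomogeneity one, but Lemma~\ref{lm:Shift} is then empty, and our argument says nothing about the classification of such actions. Can the exceptional actions found in~\cite{hyperpolar} and~\cite{reducible} be explained in terms of the Lagrangian subspace $L$?

\end{document}
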